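\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\db}{\overline\partial}
\newcommand{\ii}{\tfrac{i}{2\pi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
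\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Maxima of twisted analytic torsion]{K\"ahler-Einstein Metrics and the Maxima of Twisted Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a polarized manifold of dimension $n\ge2$ with a K\"ahler-Einstein metric $g$ in $c_1(L)$. M\"uller and Wendland showed that $g$ maximizes the Quillen norm with coefficients in one particular virtual bundle. We classify all virtual bundles built from $L$ and $TX$ which have this property. If the curvature tensor of $g$ has nonconstant norm, their functionals form an explicit two-dimensional cone. Otherwise the cone is three-dimensional, is described by one sharp constant for each ray of a quadrant, and contains functionals attached to the Bogomolov and Miyaoka-Yau classes. This extends the theorem of Osgood, Phillips and Sarnak to polarized complex space forms of every dimension. We also show that the logarithm of the untwisted functional is unbounded in both directions for $n\ge2$, and that no Ricci flat K\"ahler metric on a K3 surface is critical for it.
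\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Among the metrics of given area in a conformal class on a closed surface, those of constant curvature have the largest determinant of the Laplacian \cite{OPS}. M\"uller and Wendland \cite{MW} sought an analogue in which the conformal class becomes a K\"ahler class and the determinant becomes a Quillen norm. For trivial coefficients they proved that metrics of constant holomorphic curvature are critical, and asked whether they are extrema. For a polarized manifold $(X,L)$ they then used a special virtual bundle, going back to Donaldson, for which the logarithm of the Quillen norm is a negative multiple of Mabuchi's K-energy, up to a constant. Their main result \cite[Theorem 0.1]{MW} says that if $c_1(L)$ contains K\"ahler-Einstein metrics, then these are the maxima of this functional. The Fano case rests on \cite{B}, \cite{BM2}.

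For this one bundle the subject is now well understood. Metrics of constant scalar curvature minimize the K-energy and are unique up to automorphisms \cite{BB}, and they exist precisely when it is coercive modulo automorphisms \cite{BDL}, \cite{CC}. Much less is known for other coefficients. These lead to Bott-Chern functionals \cite{Ti1}, among which are the higher K-energies \cite{BM1}, \cite{We} and the functionals $E_k$ of Chen and Tian \cite{CT}. On a K\"ahler-Einstein Fano manifold the Einstein metrics minimize $E_1$, and they minimize every $E_k$ among metrics of nonnegative Ricci curvature \cite{SW}, \cite{Pa}. Variations of a line bundle metric alone are studied in \cite{Be}.

In this paper we treat all natural coefficients. A virtual bundle $\E$ will be called \emph{natural} if it is an integral combination of bundles $L^k\otimes E_\rho$, where $k\in\mathbb Z$ and $E_\rho$ is associated to $TX$ by a holomorphic representation $\rho$ of $\GL(n,\C)$. A positively curved metric on $L$ defines a K\"ahler metric on $X$, and hence metrics on the summands of $\E$. We write $\cQ_\E$ for the resulting Quillen norm of a fixed nonzero vector of the determinant line. Up to a constant factor, this functional depends only on
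$$P_\E=-\bigl[\Td(TX)\ch(\E)\bigr]_{n+1},$$
regarded as a formal polynomial of weighted degree $n+1$ in $x=c_1(L)$ and $c_j=c_j(TX)$, $j\le n$. Every rational polynomial of this degree has a positive multiple of the form $P_\E$.

Put $\Delta_r=2rc_2-(r-1)c_1^2$ and $\Delta=\Delta_n$. If $c_1(X)=\lambda c_1(L)$, let $\delta=\Delta\cdot L^{n-2}/L^n$ and
\begin{gather*}
P_M=-c_1x^n+\frac{n\lambda}{n+1}x^{n+1},\qquad P_I=-(c_1-\lambda x)^2x^{n-1},\\
P_D=\Delta x^{n-1}-\frac{n-1}{n+1}\,\delta\, x^{n+1}.
\end{gather*}
The theorem of M\"uller and Wendland concerns the ray spanned by $P_M$. Our main result is as follows.

\begin{thm}\label{main}
Let $(X,L)$ be a polarized manifold of dimension $n\ge2$, and let $g$ be a K\"ahler-Einstein metric in $c_1(L)$ with curvature tensor $R$. Let $\E$ be a natural virtual bundle. Then $\cQ_\E$ attains its absolute maximum at $g$ if and only if
$$P_\E=\alpha P_M+\beta P_I+\gamma P_D,$$
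where the coefficients satisfy
\begin{enumerate}
\item[(a)] $\alpha\ge0$, $\beta\ge0$ and $\gamma=0$, if $|R|$ is not constant;
\item[(b)] $\beta\ge0$, $\gamma\ge0$ and $\alpha\ge-\kappa(\beta,\gamma)$, if $|R|$ is constant.
\end{enumerate}
Here $\kappa$ is the finite, concave, homogeneous function defined in \eqref{kappa}. It vanishes if $\beta\gamma=0$, and
$$\kappa(\beta,\gamma)\ge\kappa_0(\beta,\gamma):=2\max(0,-\lambda)\,\min\Bigl(\beta,\frac{\gamma}{n+1}\Bigr).$$
If $P_\E\ne0$ satisfies these conditions, then the maxima are exactly the K\"ahler-Einstein metrics, except possibly in case {\rm(b)} when $\alpha=-\kappa<-\kappa_0$.
\end{thm}

Sufficiency in (a) follows at once from \cite{MW} and a formula which is essentially Pali's \cite{Pa}. What is new is the necessity in both cases and the sufficiency in (b). Case (b) includes all locally homogeneous K\"ahler-Einstein metrics. One might expect that $\kappa$ always vanishes, but the lower bound disproves this for $c_1(X)<0$. We do not obtain a closed formula for $\kappa$ when $\beta\gamma>0$. The factor $2$ in $\kappa_0$ cannot be increased (Proposition \ref{sharp}).

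The lower bound comes from the Miyaoka-Yau class, which gives the following analogue of \cite{OPS}.

\begin{cor}\label{ops}
Let $n\ge2$, suppose that $c_1(L)$ contains a metric of constant holomorphic curvature, and put
$$\E_Y=\bigl(\End(TX\oplus\cO)-(n+1)^2\cO\bigr)\otimes(L-\cO)^{\otimes(n-1)}.$$
Then $\cQ_{\E_Y}$ attains its absolute maximum exactly at the metrics of constant holomorphic curvature.
\end{cor}

For $n=1$ one has $P_{\E_Y}=12P_\cO$. Thus $\cQ_{\E_Y}$ is then a constant times the sixth power of the determinant of the Laplacian, and the same statement is the theorem of \cite{OPS}.

Most of the necessary conditions need no assumption on $(X,L)$.

\begin{thm}\label{bounded}
Let $(X,L)$ be any polarized manifold of dimension $n\ge2$, and let $\E$ be natural. If $\cQ_\E$ is bounded from above, then
$$P_\E=(\gamma\Delta-\beta c_1^2)x^{n-1}+a\,c_1x^n+b\,x^{n+1}\qquad\text{with }\beta,\gamma\ge0.$$
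If in addition $\E$ is a combination of powers of $L$, then $\log\cQ_\E$ is a multiple of the K-energy, up to a constant.
\end{thm}

We also answer the questions about the untwisted functional $\cQ=\cQ_\cO$ raised in sections 4 and 5 of \cite{MW}. Here $X$ need not be algebraic.

\begin{thm}\label{untwisted}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with a fixed K\"ahler class.
\begin{enumerate}
\item $\log\cQ$ is unbounded from above and from below in every $C^0$-neighborhood of every metric of the class.
\item If $X$ is a torus, then $\cQ$ has an infinite-dimensional family of nonflat critical points.
\item If $X$ is a K3 surface, then the Ricci flat metric is not a critical point of $\cQ$.
\end{enumerate}
\end{thm}

In section 1 we express $\cQ_\E$ by Bott-Chern forms.

In section 2 we prove the inequalities behind (b). We let the metric on $TX$, or on Simpson's Higgs bundle $TX\oplus\cO$ \cite{Si}, vary independently of the K\"ahler metric, minimize over it, and use convexity along approximate geodesics. Functionals of such pairs were introduced in \cite{AGG}. Reduction followed by convexity along approximate geodesics was used for gravitating vortices in \cite{AGGPY}, and for the K\"ahler-Yang-Mills equations in \cite{PY}. The positivity involved is that of L\"ubke's inequality \cite{Lu}, in a relative form (compare \cite{Mo}). A relation between the second K-energy and Donaldson's functional on $TX$ was found by Weinkove \cite{We}.

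In section 3 we exclude all terms of degree at least three in the curvature, by transplanting rapidly oscillating potentials from flat tori. This is modelled on the necessity of Morrey's quasiconvexity condition in the calculus of variations.

In section 4 we determine the signs of the remaining coefficients by two families of metrics, both suggested by deformation to the normal cone \cite{RT}.

Theorems \ref{main} and \ref{bounded} are proved in section 5. Sections 6 and 7 deal with space forms and K3 surfaces.

\section{Preliminaries}

Throughout, $X$ is compact and connected and $n\ge2$. We normalize $d^c$ by $dd^c=\ii\partial\db$. A K\"ahler metric $g$ has K\"ahler form $\omega=\ii\sum g_{j\bar k}dz_j\wedge d\bar z_k$, and
$n\,\ii\xi\wedge\bar\xi\wedge\omega^{n-1}=|\xi|^2\omega^n$ for every $(1,0)$-form $\xi$. Let $\cH_\omega$ be the set of $\vp\in C^\infty(X,\R)$ with $\omega_\vp=\omega+dd^c\vp>0$, and let $g_\vp$ be the corresponding metric. The letters $c,C$ denote positive constants, and $A^\circ$ is the trace-free part of an endomorphism $A$.

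For a hermitian holomorphic bundle $(V,H)$ put $\Theta(H)=\ii\db(H^{-1}\partial H)$. For an invariant polynomial $Q$ write $Q(H)=Q(\Theta(H))$. A path of metrics $H_t$ defines the Bott-Chern form
\begin{equation}\label{BC}
\widetilde Q=\int_0^1\frac{\partial}{\partial b}Q\bigl(\Theta(H_t)-bH_t^{-1}\dot H_t\bigr)\Big|_{b=0}\,dt .
\end{equation}
Modulo the images of $\partial$ and $\db$ it depends only on $H_0$ and $H_1$, and
\begin{equation}\label{rules}
dd^c\widetilde Q=Q(H_1)-Q(H_0),\qquad \widetilde{QQ'}=\widetilde Q\,Q'(H_1)+Q(H_0)\,\widetilde{Q'}
\end{equation}
\cite{D}, \cite{BGS}. The same holds for polynomials in the curvatures of several bundles.

Let $h$ be a metric on $L$ with $\Theta(h)=\omega$. Consider a real polynomial
$$P=\sum_{j=0}^{n+1}Q_jx^{n+1-j},$$
where $Q_j$ is an invariant polynomial of degree $j$ on $\mathfrak{gl}(n,\C)$, or equivalently a symmetric polynomial in the Chern roots $t_1,\dots,t_n$. We put $F_P(\vp)=\int_X\widetilde P$, where the path runs from $(h,g)$ to $(he^{-\vp},g_\vp)$. The line bundle enters only through $\omega_\vp$ and $\dot\vp$, so $F_P$ is defined for every K\"ahler class. A change of the base point changes $F_P$ by a constant.

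As in \cite{MW}, $\cQ_\E(\vp)$ is the $L^2$-norm of a fixed nonzero vector of $\bigotimes_q(\det H^q(X,\E))^{(-1)^{q+1}}$ times the Ray-Singer torsion. The anomaly formula \cite[III, Theorem 1.22]{BGS}, quoted in \cite[(2.3)]{MW}, states that
\begin{equation}\label{anomaly}
2\log\frac{\cQ_\E(0)}{\cQ_\E(\vp)}=F_{P_\E}(\vp).
\end{equation}
So $g$ is a maximum of $\cQ_\E$ if and only if $F_{P_\E}\ge0$.

If $P$ has integral coefficients, then $-P(e^x-1,e^{t_1}-1,\dots,e^{t_n}-1)$ is a virtual character of $\GL(1)\times\GL(n)$. Its lowest term is $-P$, so it defines a natural $\E$ with $P_\E=P$.

For $a\in\R$ we have $F_P(\vp+a)=F_P(\vp)+a\int_X\partial P/\partial x$. Call $P$ \emph{normalized} if this characteristic number vanishes. This is necessary for $F_P$ to be bounded from below, and it determines $Q_0$ from the other $Q_j$. The polynomials $P_M,P_I,P_D$ are normalized. Let $P_Y$ be the normalized polynomial of the form $\Delta_{n+1}x^{n-1}+\text{const}\cdot x^{n+1}$. We denote the four functionals by $\cM,\cI,\cD,\cY$. Since $n\Delta_{n+1}=(n+1)\Delta-c_1^2$,
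\begin{equation}\label{relation}
n\cY=(n+1)\cD+\cI+2\lambda\cM .
\end{equation}

Suppose that $g$ is K\"ahler-Einstein, so that $c_1(g)=\lambda\omega$. Put
$$u=\log(\omega_\vp^n/\omega^n),\qquad f=-u-\lambda\vp .$$
Then $\tilde x=\vp$, $\tilde c_1=-u$ and $c_1(g_\vp)-\lambda\omega_\vp=dd^cf$. By \eqref{rules},
\begin{align}
\cM(\vp)&=\int_Xu\,\omega_\vp^n-\lambda\sum_{j=0}^{n-1}\int_X\vp\,\omega_\vp^j\omega^{n-j}+\frac{n\lambda}{n+1}\sum_{j=0}^{n}\int_X\vp\,\omega_\vp^j\omega^{n-j},\label{M}\\
\cI(\vp)&=\int_Xdf\wedge d^cf\wedge\omega_\vp^{n-1}.\label{I}
\end{align}
The first is the K-energy. Both are nonnegative and vanish exactly at the K\"ahler-Einstein metrics. For $\cI$ this is evident, and for $\cM$ it is \cite[Theorem 0.1]{MW}.

Finally, we need the formula of Bando and Mabuchi \cite{BM1} (see also \cite[Lemma 3.2]{We}). For $1\le d\le n$, on any compact K\"ahler manifold,
\begin{equation}\label{BMformula}
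\frac{d}{dt}F_{c_dx^{n+1-d}}(\vp_t)=(n+1-d)\int_X\dot\vp_t\;c_d(g_{\vp_t})\wedge\omega_{\vp_t}^{n-d}.
\end{equation}

\section{The discriminant functional}

Let $(V,\theta)$ be a Higgs bundle of rank $r$. Thus $\theta$ is a holomorphic $1$-form with values in $\End V$ and $\theta\wedge\theta=0$. The case $\theta=0$ is allowed. For a metric $H$ on $V$ put
$$\vartheta_H=\ii\Tr(\theta\wedge\theta^*),\qquad G_H=\Theta(H)^\circ+\ii[\theta,\theta^*],\qquad
\Delta^\theta(H)=\Delta_r(H)+2r\,dd^c\vartheta_H .$$
The metric is Hermite-Einstein for $\omega$ if $(\Theta(H)+\ii[\theta,\theta^*])\wedge\omega^{n-1}$ is a constant multiple of $\omega^n\,\mathrm{Id}$. In that case $G_H\wedge\omega^{n-1}=0$.

\begin{lem}\label{pointwise}
On any complex manifold,
\begin{equation}\label{CW}
\Delta^\theta(H)=-r\Tr(G_H\wedge G_H)+\frac{r}{2\pi^2}\Tr\bigl(\partial_H\theta\wedge(\partial_H\theta)^*\bigr).
\end{equation}
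\end{lem}

\begin{proof}
We have $\db\theta=0$, $\db\theta^*=(\partial_H\theta)^*$ and $\ii\partial_H\db\theta^*=[\Theta,\theta^*]$. Hence
$$dd^c\vartheta_H=\frac1{4\pi^2}\Tr\bigl(\partial_H\theta\wedge(\partial_H\theta)^*\bigr)-\Tr\bigl(\Theta^\circ\wedge\ii[\theta,\theta^*]\bigr).$$
Moreover $\Delta_r(H)=-r\Tr(\Theta^\circ\wedge\Theta^\circ)$. Finally $\Tr([\theta,\theta^*]^2)=0$, by $\theta\wedge\theta=0$ and the graded symmetry of the trace.
\end{proof}

The last term of \eqref{CW} is a sum of forms $\zeta\wedge\bar\zeta$ with $\zeta$ of type $(2,0)$. Its product with the complementary power of a K\"ahler form is therefore nonnegative. In an orthonormal basis of hermitian endomorphisms, $G_H$ has components $G_a$ which are real $(1,1)$-forms, and $\Tr(G_H\wedge G_H)=\sum G_a^2$. Diagonalizing $G_a$ shows that
\begin{equation}\label{primitive}
G_a\wedge\omega^{n-1}=0\quad\Longrightarrow\quad -G_a^2\wedge\omega^{n-2}=c\,|G_a|^2\omega^n ,
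\end{equation}
where $c$ depends only on $n$.

Fix a metric $H_0$ and put $\delta_V=\Delta_r(V)\cdot L^{n-2}/L^n$ and $P_V=\Delta_rx^{n-1}-\frac{n-1}{n+1}\delta_Vx^{n+1}$, with the Chern classes of $V$. Using a path from $(h,H_0)$ to $(he^{-\vp},H)$, define
$$\cD_V(\vp,H)=\int_X\widetilde{P_V}+2r\int_X\bigl(\vartheta_H\wedge\omega_\vp^{n-1}-\vartheta_{H_0}\wedge\omega^{n-1}\bigr).$$
If $H^{-1}\dot H=s$, then $\theta^*$ has derivative $[\theta^*,s]$. So \eqref{BC} gives the variation
\begin{equation}\label{first}
\dot\cD_V=2r\int_X\Tr(sG_H)\wedge\omega_\vp^{n-1}+(n-1)\int_X\dot\vp\,\bigl(\Delta^\theta(H)\wedge\omega_\vp^{n-2}-\delta_V\omega_\vp^n\bigr).
\end{equation}
Now fix $\vp$ and let $H_t=He^{ts}$. Then $\dot\Theta=\ii\db\partial_{H_t}s$, and integration by parts gives the formula of Donaldson and Simpson,
\begin{equation}\label{second}
\frac{d^2}{dt^2}\cD_V(\vp,H_t)=\frac{2r}{n}\int_X\bigl(|\db s^\circ|^2+|[\theta,s]|^2\bigr)\omega_\vp^n ,
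\end{equation}
with norms taken for $H_t$ and $\omega_\vp$. In particular, a Hermite-Einstein metric for $\omega_\vp$ minimizes $\cD_V(\vp,\cdot)$.

\begin{prop}\label{convex}
Suppose that $H_0$ is Hermite-Einstein for $\omega$ and that $\Delta^\theta(H_0)\wedge\omega^{n-2}/\omega^n$ is constant. Then $\cD_V(\vp,H)\ge0$ for all $\vp$ and $H$. Equality implies $G_H\wedge\omega_\vp^{n-1}=0$.
\end{prop}

\begin{proof}
Let $\ep>0$. By Chen \cite{Ch} there is a smooth path $\vp_t$ in $\cH_\omega$, $0\le t\le1$, from $0$ to $\vp$ such that
$$k\,\omega_t^n=\ep\,\omega^n,\qquad\text{where }\omega_t=\omega_{\vp_t},\quad k=\ddot\vp_t-|\partial\dot\vp_t|^2_{\omega_t}.$$
By \cite[Proposition 3.3]{Si}, $(V,\theta,H_0)$ is an orthogonal sum of stable Higgs bundles of equal slope. Stability depends only on $[\omega]$. Hence each summand has a Hermite-Einstein metric for every $\omega_t$ (\cite{UY}, \cite[Theorem 1]{Si}), unique up to a scalar. We fix the scalar by $\int_X\log\det(H_0^{-1}H_t)\,\omega^n=0$. The linearized equation is elliptic and self-adjoint. Its kernel consists of the scalars, because a stable Higgs bundle is simple. So the implicit function theorem shows that these metrics depend smoothly on $t$. Their direct sum is a smooth path $H_t$ of Hermite-Einstein metrics starting at $H_0$.

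Put $m(t)=\cD_V(\vp_t,H_t)$. Write $t=\tau+\bar\tau$ with $\tau$ in a strip $S\subset\C$, and let $\eta=\ii d\tau\wedge d\bar\tau$. We regard $(H_t)$ as a metric $\mathbf H$ on the pullback of $(V,\theta)$ to $X\times S$. The potential $(\vp_t)$ defines a K\"ahler form $\Omega$ on $X\times S$. Apply \eqref{rules} there and integrate along $X$. Forms of degree $2n+2$ pulled back from $X$ vanish, so
\begin{equation}\label{fibre}
m''(t)\,\eta=\int_X\Delta^\theta(\mathbf H)\wedge\Omega^{n-1}-\frac{n-1}{n+1}\,\delta_V\int_X\Omega^{n+1}.
\end{equation}

We claim that the first integrand is nonnegative. By Lemma \ref{pointwise} it is enough to show that $G_a^2\wedge\Omega^{n-1}\le0$ for each component $G_a$ of $G_{\mathbf H}$. At a given point there is a coframe $e_1,\dots,e_n,d\tau$ with
$$\Omega=\Omega_v+k\eta,\qquad \Omega_v=\ii\sum e_j\wedge\bar e_j .$$
Write $G_a=G'+G''+p\eta$, where $G'$ involves only the $e_j$, $G''=\ii(e\wedge d\bar\tau+d\tau\wedge\bar e)$, and $e$ is a combination of the $e_j$. The Hermite-Einstein equation on the fibre says that $G'\wedge\Omega_v^{n-1}=0$. Therefore
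$$G_a^2\wedge\Omega^{n-1}=(G'')^2\wedge\Omega_v^{n-1}+(n-1)k\,\eta\wedge(G')^2\wedge\Omega_v^{n-2}.$$
The first term is nonpositive since $(G'')^2=-2\,\ii e\wedge\bar e\wedge\eta$. The second is nonpositive by \eqref{primitive}. This proves the claim.

Since $\Omega^{n+1}=(n+1)\ep\,\eta\wedge\omega^n$, \eqref{fibre} gives $m''\ge-C\ep$, with $C$ independent of $\ep$. As $m(0)=0$, we obtain
\begin{equation}\label{slope}
\cD_V(\vp,H)\ge m(1)\ge m'(0)-C\ep .
\end{equation}
The constant in the hypothesis must be $\delta_V$, so $m'(0)=0$ by \eqref{first}. Letting $\ep\to0$ proves the inequality. If equality holds, then $H$ is critical for $\cD_V(\vp,\cdot)$, and \eqref{first} gives the last assertion.
\end{proof}

\begin{thm}\label{positive}
Let $g$ be K\"ahler-Einstein.
\begin{enumerate}
\item $g$ is critical for $\cD$ if and only if $|R|$ is constant.
\item If $|R|$ is constant, then $\cD\ge0$ and $\cY\ge0$ on $\cH_\omega$. Each of the two vanishes exactly at the K\"ahler-Einstein metrics.
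\end{enumerate}
\end{thm}

\begin{proof}
Take $V=TX$, $\theta=0$ and $H_0=g$, so that $\cD(\vp)=\cD_V(\vp,g_\vp)$. The metric $g$ is Hermite-Einstein. By \eqref{primitive}, $\Delta(g)\wedge\omega^{n-2}/\omega^n$ is a positive multiple of $|\Theta^\circ|^2$. Since $\Tr\Theta=\lambda\omega$, the function $|\Theta|^2-|\Theta^\circ|^2$ is constant. Hence (1) follows from \eqref{first}.

Let $|R|$ be constant. Proposition \ref{convex} gives $\cD\ge0$. If $\cD(\vp)=0$, then the Ricci form of $g_\vp$ is a function times $\omega_\vp$. This function is constant, since both forms are closed and $n\ge2$. Conversely, every K\"ahler-Einstein metric in the class is isometric to $g$, by Calabi's uniqueness theorem and \cite{BM2}. It is therefore also a minimum of $\cD$.

For $\lambda\ge0$ the assertion about $\cY$ follows from \eqref{relation}. Let $\lambda<0$. On $V=TX\oplus\cO$ consider the Higgs field which vanishes on $TX$ and sends $1$ to $a\sum_j\partial/\partial z_j\otimes dz_j$, where $a>0$ and $a^2=-\lambda/(n+1)$. For $H=g_\vp\oplus1$ one finds
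$$\vartheta_H=a^2\omega_\vp,\qquad \ii[\theta,\theta^*]\wedge\omega_\vp^{n-1}=\Bigl(\frac{a^2}{n}\,\mathrm{Id}_{TX}\oplus(-a^2)\Bigr)\omega_\vp^n .$$
The first identity shows that $\cD_V(\vp,g_\vp\oplus1)=\cY(\vp)$ and $\Delta^\theta(g\oplus1)=\Delta_{n+1}(g)$. The second shows that $g\oplus1$ is Hermite-Einstein, because $(\lambda+a^2)/n=-a^2$. Finally
$$n\Delta_{n+1}(g)\wedge\omega^{n-2}=(n+1)\Delta(g)\wedge\omega^{n-2}-\lambda^2\omega^n$$
is a constant multiple of $\omega^n$. So Proposition \ref{convex} gives $\cY\ge0$. Equality again forces the Ricci tensor to be scalar. The converse follows from \eqref{relation}.
\end{proof}

\section{Flat tori and localization}

Let $\omega_e=dd^c|z|^2$ on $\C^n$. A \emph{model} is a smooth real function $\psi$ on $\C^n$ with $\omega_\psi=\omega_e+dd^c\psi>0$ which either has compact support or is periodic under a lattice. For $Q$ of degree $j\le n+1$, let $\Lambda_Q(\psi)$ be the top degree form \eqref{BC} for the polynomial $Qx^{n+1-j}$ and the path $t\psi$. Its value at a point is a continuous function of the $4$-jet of $\psi$, and vanishes with that jet. Let $F^0_Q(\psi)$ be its integral over $\C^n$ or over the torus, respectively. A model with compact support can be viewed on a large torus, so the formulas of sections 1 and 2 for Bott-Chern forms apply to it. For $\psi_r(z)=r^2\psi(z/r)$ we have
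\begin{equation}\label{scaling}
F^0_Q(\psi_r)=r^{2(n+1-j)}F^0_Q(\psi).
\end{equation}

Every K\"ahler metric can be made flat near a point by an arbitrarily $C^0$-small change within its class. Indeed, write $\omega=dd^c(|z|^2+w)$ with $w=O(|z|^3)$, and subtract from the potential the product of $w$ and a cutoff function at a small scale. Let $\vp'$ be such a potential, so that $\omega_{\vp'}=\omega_e$ on a coordinate ball. Let $\psi$ be a model with compact support, and add to $\vp'$ a number $N$ of translates of $\psi_r$ with disjoint supports in this ball. The result $\vp$ lies in $\cH_\omega$ and satisfies
\begin{equation}\label{insert}
F_P(\vp)=F_P(\vp')+N\sum_jr^{2(n+1-j)}F^0_{Q_j}(\psi).
\end{equation}

\begin{lem}\label{local}
Let $d$ be the largest index with $Q_d\neq0$. Suppose that $d\ge2$ and that $F^0_{Q_d}(\psi)<0$ for some model $\psi$. Then $\inf F_P=-\infty$ in every K\"ahler class of every compact K\"ahler manifold of dimension $n$. If $\sup|dd^c\psi|$ can be taken arbitrarily small, the same holds in every $C^0$-neighborhood of every metric.
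\end{lem}

\begin{proof}
Suppose first that $\psi$ is periodic. Choose a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\varrho,K\ge1$ put $\chi_\varrho=\chi((|z|-\varrho)/K)$. Then
$$\omega_e+dd^c(\chi_\varrho\psi)=(1-\chi_\varrho)\omega_e+\chi_\varrho\omega_\psi+O(1/K),$$
uniformly in $\varrho$. Fix $K$ so large that these forms are uniformly positive. On the shell $\varrho\le|z|\le\varrho+K$ the form $\Lambda_{Q_d}(\chi_\varrho\psi)$ is uniformly bounded. Hence
$$F^0_{Q_d}(\chi_\varrho\psi)=c\,\varrho^{2n}F^0_{Q_d}(\psi)+O(\varrho^{2n-1}),$$
which is negative for large $\varrho$. So we may assume that $\psi$ has compact support.

For small $r$ we can take $N\ge cr^{-2n}$ in \eqref{insert}. The term $j=d$ dominates, and $F_P(\vp)\le C-cr^{2-2d}\to-\infty$. Rescaling preserves $\sup|dd^c\psi|$, and cutting off increases it by at most $O(1/K)$. This gives the last assertion.
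\end{proof}

We call $(\xi_1,\dots,\xi_m)$, $\xi_k\in\C^n$, a \emph{circuit} if $\sum\xi_k=0$ and the complex span has dimension $m-1$. Any $m-1$ vectors of a circuit are independent. Write $A_\xi=\xi\xi^*$, and let $Q(\cdot,\dots,\cdot)$ be the polarization of $Q$. By convention $c_{n+1}=0$.

\begin{lem}\label{algebra}
Let $Q$ have degree $d$, $3\le d\le n+1$. If $Q$ is not a multiple of $c_d$, then $Q(A_{\xi_1},\dots,A_{\xi_d})\ne0$ for some circuit.
\end{lem}

\begin{proof}
The symmetric polynomial $Q$ contains a monomial with fewer than $d$ distinct variables. So its restriction to the endomorphisms of $W=\C^{d-1}\subset\C^n$ is nonzero. Write this restriction as $\sum q_\mu s_\mu$, where $s_\mu$ are the Schur polynomials and $\mu$ runs over the partitions of $d$ with at most $d-1$ rows.

Fix a circuit $(\xi_1,\dots,\xi_d)$ in $W$. Let $\Pi_\mu$ be the orthogonal projection of $W^{\otimes d}$ onto the $\mu$-isotypic component, $m_\mu$ the multiplicity, and $v_\mu=\Pi_\mu(\xi_1\otimes\dots\otimes\xi_d)$. By Schur-Weyl duality, $s_\mu(A_1,\dots,A_d)=m_\mu^{-1}\Tr(\Pi_\mu\, A_1\otimes\dots\otimes A_d)$. Thus for $b\in\GL(W)$,
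$$Q(A_{b\xi_1},\dots,A_{b\xi_d})=\sum_\mu\frac{q_\mu}{m_\mu}\bigl\langle p^{\otimes d}v_\mu,v_\mu\bigr\rangle,\qquad p=b^*b .$$
Suppose that the lemma fails. Then the right side is a polynomial in $p$ which vanishes on positive hermitian matrices, and hence identically. Matrix coefficients of inequivalent irreducible representations are linearly independent. Thus each summand vanishes, and $p=1$ gives $q_\mu|v_\mu|^2=0$.

By the theorem of Gamas \cite{Ga}, $v_\mu\ne0$ if and only if the $\xi_k$ can be partitioned into independent sets whose sizes are the column lengths of $\mu$. Here the columns have length at most $d-1$, so this always holds. Hence all $q_\mu$ vanish, a contradiction.
\end{proof}

\begin{prop}\label{higher}
Let $Q\ne0$ have degree $d$, $3\le d\le n+1$. Then $F^0_Q$ takes both signs on periodic models with arbitrarily small $\sup|dd^c\psi|$.
\end{prop}

\begin{proof}
Put $e_\xi=\exp(2i\operatorname{Re}\,\xi\cdot z)$ and $\eta_\xi=\ii\,d(\xi\cdot z)\wedge d\overline{(\xi\cdot z)}$. The complex Hessian of $e_\xi$ is $-e_\xi A_\xi$, and $dd^ce_\xi=-e_\xi\eta_\xi$. Given a circuit of length $m\ge3$, choose a lattice under which all $e_{\xi_k}$ are periodic. Put
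$$\psi=\sum_{k=1}^ma_k(e_{\xi_k}+e_{-\xi_k}),\qquad a_k=\pm1,$$
and let $U$ be its complex Hessian. Along the path $t\ep\psi$ we have $\Theta=-t\ep\,dd^cU+O(\ep^2)$ and $g^{-1}\dot g=\ep U+O(\ep^2)$.

We use the following observation. Let $\zeta_1,\dots,\zeta_m\in\{\pm\xi_k\}$. The integral
\begin{equation}\label{resonance}
\int e_{\zeta_1}\cdots e_{\zeta_m}\,\eta_{\zeta_2}\wedge\dots\wedge\eta_{\zeta_m}\wedge\omega_e^{n+1-m}
\end{equation}
over the torus vanishes unless $\sum\zeta_k=0$ and $\zeta_2,\dots,\zeta_m$ are independent. In that case $\zeta_1\ne\pm\zeta_k$ for $k\ge2$, since $m\ge3$. As the circuit has only one linear relation up to scale, $(\zeta_k)$ is a permutation of $(\xi_k)$ or of $(-\xi_k)$. For all these choices \eqref{resonance} has the same positive value, because the exterior product of any $m-1$ vectors of the circuit is the same up to sign.

Suppose that $Q$ is not a multiple of $c_d$. Take $m=d$ and the circuit of Lemma \ref{algebra}. By \eqref{BC} and \eqref{rules},
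\begin{align*}
F^0_Q(\ep\psi)&=(-\ep)^d\int Q(U,dd^cU,\dots,dd^cU)\wedge\omega_e^{n+1-d}+O(\ep^{d+1})\\
&=c\,\ep^d\,a_1\cdots a_d\;Q(A_{\xi_1},\dots,A_{\xi_d})+O(\ep^{d+1}).
\end{align*}
Otherwise we may assume that $Q=c_d$ with $d\le n$. Take any circuit of length $m=d+1$. By \eqref{BMformula},
\begin{align*}
F^0_Q(\ep\psi)&=(-1)^d\,\frac{n+1-d}{d+1}\,\ep^{d+1}\int\psi\;c_d(dd^cU)\wedge\omega_e^{n-d}+O(\ep^{d+2})\\
&=c\,\ep^{d+1}a_1\cdots a_{d+1}+O(\ep^{d+2}).
\end{align*}
Here we used that $d!\,c_d(A_{\zeta_2},\dots,A_{\zeta_{d+1}})=|\zeta_2\wedge\dots\wedge\zeta_{d+1}|^2$. In both cases the leading term is nonzero and changes sign with $a_1$.
\end{proof}

\section{Two degenerations}

For a model $\psi$ put $\cD^0=F^0_\Delta$ and $\cI^0=F^0_{-c_1^2}$. By \eqref{I},
$\cI^0(\psi)=\frac1n\int|\db u|^2\omega_\psi^n$. Write $g_\psi=e^s$ relative to the flat metric. Formulas \eqref{first} and \eqref{second} give
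\begin{equation}\label{D0}
\cD^0(\psi)=2\int_0^1(1-t)\int|\db s^\circ|^2_{e^{ts},\,\omega_\psi}\;\omega_\psi^n\,dt .
\end{equation}
Suppose that on some open set $s=b\,\mathrm{Id}+\ell\,\Pi$, where $\Pi$ is a smooth orthogonal projection of rank one. Then $\db\Pi=B_++B_-$, with $B_+=\Pi(\db\Pi)(1-\Pi)$ and $B_-=(1-\Pi)(\db\Pi)\Pi$. The metric $e^{ts}$ multiplies $|B_\pm|^2$ by $e^{\pm t\ell}$. So on this set the density of \eqref{D0} with respect to $\omega_\psi^n$ is
\begin{equation}\label{density}
\frac{n-1}{n}|\db\ell|^2+2(e^{\ell}-\ell-1)|B_+|^2+2(e^{-\ell}+\ell-1)|B_-|^2 .
\end{equation}
Here forms are measured by $\omega_\psi$ and endomorphisms by the flat metric. If the image of $\Pi$ is holomorphic, then $B_-=0$.

The first family is concentrated near a point.

\begin{prop}\label{point}
There are models $\psi_T$ supported in the closed unit ball such that, for large $T$,
$$\cD^0(\psi_T)\le C(\log T)^2,\qquad \cI^0(\psi_T)\ge cT,\qquad \int u\,\omega_{\psi_T}^n\ge cT,\qquad|\psi_T|\le T .$$
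\end{prop}

\begin{proof}
Choose a smooth $\chi\colon\R\to[0,1]$ supported in $[-3,0]$ and equal to $1$ on $[-2,-1]$. Put $w(y)=T^{-\chi(y)}$. Let $\rho=\log|z|^2$, and define $y=y(\rho)$ by $\rho=\int_0^y dy'/w(y')$. Define $\Phi$ by $\Phi'(\rho)=e^y$ and $\Phi(0)=1$, and put $\psi_T=\Phi(\rho)-|z|^2$.

For $\rho\ge0$ we have $\psi_T=0$. For $y\le-3$ the function $\Phi$ is affine in $|z|^2$ with positive slope. Moreover
$$\omega_{\psi_T}=e^y\bigl(dd^c\rho+w\,d\rho\wedge d^c\rho\bigr)>0 .$$
So $\psi_T$ is a model. For $y\le0$ we have $y-\rho=\int_y^0(w^{-1}-1)\ge0$. Thus $0\le d\psi_T/d\rho\le e^y$, and $|\psi_T|\le\int_{-\infty}^0e^yw^{-1}dy\le T$.

Away from the origin $s=b\,\mathrm{Id}+\ell\,\Pi$, where $b=y-\rho$, $\ell=-\chi\log T$, and $\Pi$ projects onto the holomorphic line $\C z$. The volume form pushes forward to $ne^{ny}dy$, so the unit ball has volume $1$. For a function $v$ of $y$ we have $|\db v|^2=we^{-y}(dv/dy)^2$.

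The density \eqref{density} is supported in $-3\le y\le0$. There $|\db\ell|^2\le C(\log T)^2$, $B_-=0$ and $e^\ell-\ell-1\le\log T$. Also $|B_+|\le C$, because $\Pi$ is pulled back from $\C P^{n-1}$ and $\omega_{\psi_T}\ge e^{-3}dd^c\rho$. This proves the first estimate.

Next, $u=n(y-\rho)+\ell$. On $-2\le y\le-1$ we get $|\db u|^2\ge n^2(T-1)^2/T$, which proves the second. Finally $u\ge-\log T$ everywhere, and $u\ge n(T-1)-\log T$ on the set $y\le-2$, which has volume $e^{-2n}$. This proves the third.
\end{proof}

The second family concentrates the whole volume near an ample divisor.

\begin{prop}\label{cone}
Let $g$ be a K\"ahler-Einstein metric in $c_1(L)$. There are $\vp_\ep\in\cH_\omega$ such that $\cI(\vp_\ep)$ stays bounded and $\cM(\vp_\ep)\to\infty$ as $\ep\to0$. If $X$ is an abelian variety, then also $\cD(\vp_\ep)\to\infty$.
\end{prop}

\begin{proof}
Choose $m>4n|\lambda|$ and a section $\sigma$ of $L^m$ which vanishes transversally along a smooth divisor $Z$. Put
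$$q=|\sigma|^2+\ep,\qquad\vp_\ep=\frac1m\log q,\qquad \varpi=\frac1m\,\ii\langle\nabla\sigma\wedge\nabla\sigma\rangle,\qquad k=\Tr_\omega\varpi .$$
The form $\varpi$ is semipositive of rank at most one, and $k>0$ on $Z$. We have $dd^c|\sigma|^2=m(\varpi-|\sigma|^2\omega)$ and $d|\sigma|^2\wedge d^c|\sigma|^2=m|\sigma|^2\varpi$. It follows that
\begin{equation}\label{conemetric}
\omega_{\vp_\ep}=\frac\ep q\,\widehat\omega,\qquad\widehat\omega=\omega+\frac{\varpi}{q},\qquad e^u=\Bigl(\frac\ep q\Bigr)^n\Bigl(1+\frac kq\Bigr).
\end{equation}

Up to an additive constant, $f$ is a fixed linear combination of $\log q$ and $\log(q+k)$. The second function has uniformly bounded differential, and $d\log q\wedge d^c\log q\le m\widehat\omega$. So $df\wedge d^cf\le C\widehat\omega$. Since $n\ge2$,
$$\cI(\vp_\ep)\le C\int_X\Bigl(\frac\ep q\Bigr)^{n-1}\Bigl(1+\frac kq\Bigr)\omega^n\le C\int_X\Bigl(1+\frac{\ep}{q^2}\Bigr)\omega^n .$$
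This is bounded, because the integral of $\ep(|z|^2+\ep)^{-2}$ over $\C$ does not depend on $\ep$.

Let $N=\{|\sigma|^2\le\sqrt\ep\}$. Then $\int_N\omega^n\le C\sqrt\ep$. Outside $N$ we have $e^u\le C\sqrt\ep$, so $\int_N\omega_{\vp_\ep}^n\to L^n$. Jensen's inequality on $N$, and $ue^u\ge-1/e$ on its complement, give
$$\int_Xu\,\omega_{\vp_\ep}^n\ge\bigl(\tfrac12-o(1)\bigr)L^n\log(1/\ep).$$
The other terms of \eqref{M} have total absolute value at most $2n|\lambda|L^n\,m^{-1}\log(1/\ep)+C$. By the choice of $m$, $\cM(\vp_\ep)\to\infty$.

Now let $X$ be an abelian variety. In suitable linear coordinates $\omega=\omega_e$. Then $\vp_\ep$ is a periodic model, $\cD=\cD^0$ and $\cI=\cI^0$. The density of \eqref{D0} is nonnegative everywhere. On $\{k>0\}$ it is given by \eqref{density}, with $\ell=\log(1+k/q)\ge0$ and with $\Pi$ the projection onto $(\ker\nabla\sigma)^\perp$. This projection does not depend on $\ep$. Both $e^\ell-\ell-1$ and $e^{-\ell}+\ell-1$ are at least $\ell-1$. On $\ker\nabla\sigma$ we have $\omega_{\vp_\ep}\le\omega$. So where $\ell\ge1$, the density is at least $2(\ell-1)\Gamma$, where $\Gamma$ is the squared flat norm of the restriction of the form $\db\Pi$ to $\ker\nabla\sigma$.

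Along $Z$ we have $\ker\nabla\sigma=TZ$. If $\Gamma$ vanished on $Z$, the hermitian matrix $\Pi|_Z$ would be holomorphic and hence locally constant. The normal bundle $L^m|_Z$ would then be trivial, although it is ample and $\dim Z\ge1$. So $\Gamma\ge c$ on a neighborhood of some point of $Z$. By \eqref{conemetric}, the part of this neighborhood where $|\sigma|^2\le\ep$ has $\omega^n_{\vp_\ep}$-volume at least $c$, and there $\ell\ge\log(1/\ep)-C$. Hence $\cD(\vp_\ep)\to\infty$.
\end{proof}

\section{K\"ahler-Einstein metrics}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $P=P_\E$. By \eqref{anomaly}, $F_P$ is bounded from below, so $P$ is normalized. Lemma \ref{local} and Proposition \ref{higher} show that $Q_j=0$ for $j\ge3$.

Since $n\ge2$, we can write $Q_2=\gamma\Delta-\beta c_1^2$. Then $F^0_{Q_2}=\gamma\cD^0+\beta\cI^0$. If $\beta<0$, this is negative on the models of Proposition \ref{point} for large $T$. If $\gamma<0$, it is negative for small $\ep$ on the periodic models which Proposition \ref{cone} provides on any abelian variety of dimension $n$. Either case contradicts Lemma \ref{local}.

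If $\E$ is a combination of powers of $L$, then $Q_2$ is a multiple of
$$\Td_2=\frac1{24n}\bigl(\Delta+(3n-1)c_1^2\bigr).$$
No nonzero multiple has $\beta,\gamma\ge0$, so $Q_2=0$. By \eqref{BMformula} with $d=1$, $F_P$ is a multiple of the K-energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=P_\E$. By Theorem \ref{bounded} and the normalization, $F_P\ge0$ forces
$$F_P=\alpha\cM+\beta\cI+\gamma\cD,\qquad\beta,\gamma\ge0 .$$
It remains to decide when such a combination is nonnegative.

Suppose that $|R|$ is not constant. If $F_P\ge0$, then $0$ is critical for $F_P$. It is critical for $\cM$ and $\cI$, but by Theorem \ref{positive} not for $\cD$. Thus $\gamma=0$, and Proposition \ref{cone} gives $\alpha\ge0$. The converse and the description of the maxima follow from the properties of $\cM$ and $\cI$ stated in section 1.

Suppose that $|R|$ is constant. The functionals $\cM,\cI,\cD,\cY$ are then nonnegative, and each vanishes exactly at the K\"ahler-Einstein metrics. For $\beta,\gamma\ge0$ put
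\begin{equation}\label{kappa}
\kappa(\beta,\gamma)=\inf\Bigl\{\frac{\beta\cI(\vp)+\gamma\cD(\vp)}{\cM(\vp)}\;\Big|\;\vp\in\cH_\omega,\ \cM(\vp)>0\Bigr\}.
\end{equation}
This function is finite, nonnegative, concave and homogeneous of degree one, and $F_P\ge0$ if and only if $\alpha\ge-\kappa$.

Proposition \ref{cone} shows that $\kappa(\beta,0)=0$. To see that $\kappa(0,\gamma)=0$, let $\beta=0$ and $\alpha<0$. Apply \eqref{insert} with $N=1$ to the models of Proposition \ref{point}. We have $F^0_{-c_1}(\psi_T)=\int u\,\omega_{\psi_T}^n$ and $|F^0_1(\psi_T)|\le(n+1)T$. Hence
$$F_P(\vp)\le C+Cr^{2n-2}(\log T)^2-c|\alpha|r^{2n}T+Cr^{2n+2}T,$$
with constants independent of $r$ and $T$. For a fixed small $r$ this tends to $-\infty$ as $T\to\infty$.

Put $a=\min(\beta,\gamma/(n+1))$ if $\lambda<0$, and $a=0$ otherwise. By \eqref{relation},
$$F_P=(\alpha+\kappa_0)\cM+(\beta-a)\cI+\bigl(\gamma-(n+1)a\bigr)\cD+na\,\cY .$$
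For $\alpha\ge-\kappa_0$ all coefficients are nonnegative. This proves $\kappa\ge\kappa_0$, and it identifies the zeros of $F_P$ when $P\ne0$ and $\alpha\ge-\kappa_0$. For $\alpha>-\kappa$ the zeros are identified by the inequality $F_P\ge(\alpha+\kappa)\cM$.
\end{proof}

\begin{remark}
The conditions on $\beta,\gamma$ in Theorem \ref{bounded} are also sharp on every K\"ahler-Einstein manifold with $\lambda\le0$ or without holomorphic vector fields, whether or not $|R|$ is constant. Let $E=F_{x^{n+1}}/(n+1)$ and $\sup\vp=0$. On these manifolds $\cM(\vp)\ge-cE(\vp)-C$ \cite{Ti2}, \cite{PSSW}. The path in the proof of Proposition \ref{convex} is convex in $t$, so $\dot\vp_0\le0$. Along it $E''=\ep L^n$. By \eqref{first},
$$m'(0)\ge C\int_X\dot\vp_0\,\omega^n=C\bigl(E(\vp)-\ep L^n/2\bigr).$$
Since \eqref{slope} uses only the Hermite-Einstein condition, we get $\cD(\vp)\ge CE(\vp)$. So for all $\beta,\gamma\ge0$, the functional $\alpha\cM+\beta\cI+\gamma\cD$ is bounded from below once $\alpha$ is large.
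\end{remark}

\section{Complex space forms}

The function $\Delta_{n+1}(g)\wedge\omega^{n-2}/\omega^n$ is a linear combination of the squared norms of the Bochner tensor and the trace-free Ricci tensor. Indeed, it is a $U(n)$-invariant quadratic form in the curvature. It vanishes for constant holomorphic curvature, since then $c_j(g)=\binom{n+1}{j}\bigl(\lambda\omega/(n+1)\bigr)^j$.

\begin{proof}[Proof of Corollary \ref{ops}]
For $V$ of rank $r$ we have $\ch(\End V)=r^2-\Delta_r(V)+\dots$, where the dots denote terms of higher degree. Thus $P_{\E_Y}=\Delta_{n+1}x^{n-1}$. By the preceding paragraph this polynomial is normalized, so it equals $P_Y$. Now apply Theorem \ref{positive}. The K\"ahler-Einstein metrics in the class are isometric to one another, so they are exactly the metrics of constant holomorphic curvature.
\end{proof}

\begin{prop}\label{sharp}
Let $g$ have constant holomorphic curvature, with $\lambda\le0$. Let $\nu$ be the first positive eigenvalue of $\Box=-\sum g^{j\bar k}\partial_j\partial_{\bar k}$. Then
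$$2|\lambda|\le\kappa(1,n+1)\le2|\lambda|+2n\nu .$$
\end{prop}

\begin{proof}
Only the upper bound remains to be proved. Let $\Box\phi=\nu\phi$ with $\int_X\phi^2\omega^n=1$, and put $\vp=t\phi$. Then $f=(\nu-\lambda)t\phi+O(t^2)$ and $\dot\cM=-n\int_X\phi\,dd^cf\wedge\omega_\vp^{n-1}$. Hence
$$\cM=\tfrac12\nu(\nu-\lambda)t^2+O(t^3),\qquad n\cI=\nu(\nu-\lambda)^2t^2+O(t^3).$$
The functional $\mathcal C=\cY-n(\cI+2\lambda\cM)$ belongs to the normalization of $2(n+1)c_2x^{n-1}$. We have $\Delta_{n+1}(g_\vp)\wedge\omega_\vp^{n-2}=O(t^2)$. So \eqref{BMformula} gives
$$\dot{\mathcal C}=n(n-1)\int_X\phi\,\bigl(c_1(g_\vp)^2-\lambda^2\omega_\vp^2\bigr)\wedge\omega_\vp^{n-2}+O(t^2)=-2(n-1)\lambda\dot\cM+O(t^2).$$
Therefore $\cY=n\cI+2\lambda\cM+O(t^3)=2\nu\cM+O(t^3)$. The bound follows from \eqref{relation} and \eqref{kappa}.
\end{proof}

Compact ball quotients with $b_1>0$ exist in every dimension \cite{Ka}. Along their cyclic coverings $\nu\to0$, while $\lambda$ is unchanged. So the factor $2$ in $\kappa_0$ is optimal.

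\begin{proof}[Proof of Theorem \ref{untwisted}, {\rm(1)} and {\rm(2)}]
We have $P_\cO=-\Td_{n+1}$. This is nonzero, since the monomial $t_1^2t_2\cdots t_n$ occurs in $\Td_{n+1}$ with coefficient $2^{1-n}/12$. As $n+1\ge3$, part (1) follows from Proposition \ref{higher} and Lemma \ref{local}, applied to $\pm P_\cO$.

On a flat torus let $e_\xi$ be a nontrivial character, and let $\vp\in\cH_\omega$ be a nonconstant smooth function of $e_\xi$. Then $g_\vp$ is not flat, because the class contains only one flat metric. All entries of $\Theta(g_\vp)$ are multiples of $\eta_\xi$, and $\eta_\xi^2=0$. By \eqref{BC}, each term of the first variation of $F_{P_\cO}$ contains $n\ge2$ such entries. So $g_\vp$ is critical.
\end{proof}

\section{K3 surfaces}

For surfaces with $c_1\ge0$ we can say exactly when case (b) of Theorem \ref{main} occurs.

\begin{prop}\label{surface}
Let $g$ be a K\"ahler-Einstein metric of scalar curvature $s\ge0$ on a compact complex surface. Then $|R|$ is constant if and only if $g$ is locally symmetric.
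\end{prop}

\begin{proof}
One direction is clear. Let $|R|$ be constant. The self-dual Weyl tensor of a K\"ahler surface of constant scalar curvature is parallel. So the anti-self-dual part $W$ has constant norm, and we must show that $\nabla W=0$. We may assume that $W$ vanishes nowhere.

Reverse the orientation. Since $g$ is Einstein, $W$ is divergence free and satisfies
$$\nabla^*\nabla W+\tfrac s2W-6W\circ W+2|W|^2\,\mathrm{Id}=0 .$$
Pairing with $W$ gives $18\det W=|\nabla W|^2+\frac s2|W|^2\ge0$.

We now use a theorem of LeBrun \cite[Theorem C and \S3]{Le}, which extends a result of P.~Wu. Suppose that the self-dual Weyl tensor of a compact oriented four-manifold is divergence free, vanishes nowhere and has nonnegative determinant, and let $a$ be its largest eigenvalue. Then $a^{2/3}g$ is K\"ahler for the given orientation, after passing to a double covering if necessary. In particular the eigenvalues are $a,-a/2,-a/2$.

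In our case $|W|$ is constant, so $a$ is constant. Thus $g$ itself is locally K\"ahler for the reversed orientation, and $W$ is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{untwisted}, {\rm(3)}]
By \cite[Corollary 5.3]{MW}, a Ricci flat K\"ahler metric on a K3 surface is critical for $\cQ$ exactly when $|R|$ is constant. By Proposition \ref{surface} such a metric would be locally symmetric. Being Ricci flat, it would be flat. This contradicts $\chi(X)=24$.
\end{proof}

In particular, every polarized K3 surface falls under case (a) of Theorem \ref{main}.

\end{document}
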